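\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amsthm,amssymb,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}

\title{Beyond Prime Powers:\\ Fair Division among Any Number of Groups with Arbitrary Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible items to $n$ agents who form $k<n$ groups. For arbitrary monotone valuations and every $k$, we prove that some allocation is envy-free up to $O(n-k+\log k)$ items. Earlier bounds for groups with non-additive valuations require $k$ to be a prime power, as do the topological theorems on which they rest. We avoid this requirement by working with closed loops of allocations, on which the circle acts whatever the value of $k$.

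For additive valuations we remove the term $\log k$ and give an algorithm. For every $k$, it finds an allocation that is envy-free up to $O(n-k)$ items, in expected polynomial time when $n-k$ is fixed. Dupr\'e la Tour obtained this bound nonconstructively for prime-power $k$, and asked both for the removal of that assumption and for efficient algorithms. Our algorithm uses sunflowers in place of topology.
\end{abstract}

\section{Introduction}

Indivisible resources are often given to households, teams or departments, whose members use a common bundle but disagree about its worth. An allocation is envy-free up to $c$ items (EF$c$) if no member of any group prefers another group's bundle once $c$ suitable items are removed from it. When every group is a singleton, EF1 can be achieved for all monotone valuations~\cite{LMMS}. The basic question for groups is how fast this guarantee deteriorates when $n$ agents form $k<n$ groups.

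For additive valuations, Manurangsi and Suksompong~\cite{MS} proved that $c=O(\sqrt n)$ suffices. Dupr\'e la Tour~\cite{D} then identified $n-k$ as the relevant parameter. He proved a lower bound of $\Omega(\sqrt{n-k})$, and an upper bound of $O(\min\{\sqrt{(n-k)\log k},\,n-k\})$ when $k$ is a prime power. For other $k$ his bound grows with the number $m$ of items. His proof gives no efficient algorithm.

Without additivity, the restriction to prime powers is more serious. The non-additive discrepancy bounds of Dupr\'e la Tour and Fujii~\cite{DF} and of Hollender, Manurangsi, Meka and Suksompong~\cite{HMMS} give nothing for six groups. These arguments first find an exactly fair fractional allocation, using a Borsuk--Ulam theorem for a group that permutes the $k$ bundles. Such theorems are false when $k$ is not a prime power~\cite{Oz}, and some exact envy-free division theorems fail as well~\cite{AK}.

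We show that approximate fairness escapes this obstruction. We work in the auxiliary model of~\cite{D}, in which each group has one \emph{private} agent and there are $t$ \emph{consensus} agents who belong to every group.

\paragraph{Arbitrary valuations.}
Given an allocation $(A_1,\dots,A_k)$, call $A_i$ a \emph{$c$-favorite} of a valuation $v$ if one can delete at most $c$ items from each bundle so that the $i$-th bundle has the largest value under $v$. For monotone $v$, an agent who receives a $c$-favorite is envy-free up to $c$ items.

\begin{restatable}{theorem}{maingeneral}\label{thm:general}
Let $k\ge2$ and $t\ge1$, and let $v_1,\dots,v_k,u_1,\dots,u_t:2^M\to\R$ be arbitrary set functions. There is an allocation $(A_1,\dots,A_k)$ of $M$ such that, for every $i\in[k]$,
\begin{itemize}
\item $A_i$ is an $O(\log k)$-favorite of $v_i$, and
\item $A_i$ is an $O(t)$-favorite of each of $u_1,\dots,u_t$.
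\end{itemize}
The implied constants are absolute.
\end{restatable}

The theorem assumes neither monotonicity nor bounded marginal values. The error of the private agents does not depend on $t$, and that of the consensus agents does not depend on $k$.

\paragraph{Proof sketch for arbitrary valuations.}
We look for a set $A(\theta)$ that varies with a point $\theta$ of the circle $\R/\Z$, in such a way that the $k$ sets $A(\theta+j/k)$ always partition $M$. Shifting $\theta$ is an action of the whole circle on these loops. The circle has subgroups of every prime order, so a Borsuk--Ulam theorem is available regardless of $k$.

We build a sphere of loops in which $O(L)$ Fourier coefficients of our choice can be made to vanish, although items change hands only $O(L)$ times along each loop. Here $L$ is much larger than $m$. Consider the function of $\theta$ that records whether $A(\theta)$ is the favorite bundle of a consensus agent. If its first $L/t$ coefficients vanish, then it is positive somewhere on every arc of length $2t/L$. Each bundle therefore becomes her favorite within a time in which it typically changes by $O(t)$ items.

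We cannot afford this for each of the $k$ private agents. Instead we annihilate $L$ coefficients of the single function that counts how many of them prefer $A(\theta)$. Averaging against a well-localized trigonometric polynomial then produces a doubly stochastic matrix, and Hall's theorem assigns the bundles.

\paragraph{Additive valuations.}
Our second result removes the logarithm in the additive case and is constructive.

\begin{restatable}{theorem}{mainadditive}\label{thm:additive}
Let $k\ge2$ and $t\ge1$. Every instance with $k$ private and $t$ consensus valuations, all non-negative and additive, has an EF$c$ allocation with $c=O(t)$. For rational values, a randomized algorithm that never errs finds one in expected time $m^{O(t)}$ times a polynomial in the input size.
\end{restatable}

\paragraph{Proof sketch for additive valuations.}
If many items remain, the pigeonhole principle gives a large family of $8t$-element sets whose consensus values are almost the same. This family contains a sunflower with $k$ petals. The petals are disjoint, and their consensus values are still almost the same. We set them aside as a \emph{row} of $k$ packets and repeat. The errors of the rows have a sum that is bounded independently of $m$ and $k$. Thus the consensus agents accept \emph{any} allocation that gives each group one packet from each row, and the private agents can choose among such allocations by envy-cycle elimination.

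\medskip
To return to groups, let one member of each group be its private agent. Let all members of groups of size at least two be consensus agents; there are at most $2(n-k)$ of them. Both theorems then apply.

\begin{corollary}\label{cor:groups}
Let $n$ agents be partitioned into $k$ groups, where $n>k\ge2$.
\begin{itemize}
\item For monotone valuations, there is an EF$c$ allocation with $c=O(n-k+\log k)$. In it, singletons are envy-free up to $O(\log k)$ items and all other agents up to $O(n-k)$ items.
\item For non-negative additive valuations, there is an EF$c$ allocation with $c=O(n-k)$. For fixed $n-k$, it can be found in expected polynomial time.
\end{itemize}
\end{corollary}

These results do not close the problem. Our bounds are linear in $n-k$, whereas the lower bound of~\cite{D} is $\Omega(\sqrt{n-k})$. We have no lower bound that justifies the term $\log k$. Finally, the running time in Theorem~\ref{thm:additive} is polynomial only for fixed $t$.

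\subsection{Related work}

Relaxations of envy-freeness for groups were studied by Kyropoulou, Suksompong and Voudouris~\cite{KSV}. Manurangsi and Suksompong~\cite{MS} connected them to the multicolor discrepancy of Doerr and Srivastav~\cite{DS}, and Manurangsi and Meka~\cite{MM} proved the discrepancy lower bound used in~\cite{D}. G\"olz and Yaghoubizade~\cite{GY} showed that EF1 can fail for three couples. For additive valuations and one consensus agent, Bu, Li, Liu, Song and Tao~\cite{Bu} compute an EF1 allocation; see also~\cite{BELS}. In that case rows can be formed by sorting the items. Our sunflowers play the role of sorting when there are several consensus agents.

For non-additive functions with bounded marginals, the papers~\cite{DF,HMMS} give discrepancy $O(\sqrt{n\log(nk)})$ when $k$ is a prime power. For those $k$, this is a better dependence on the number of agents than ours. For individual agents with arbitrary valuations, Dupr\'e la Tour and Igarashi~\cite{DI} obtain envy-freeness up to one item from each bundle when the number of agents is a prime power or the valuations are identical. Cookson, de Raaij, Dupr\'e la Tour and Shah~\cite{CRDS} make such allocations balanced in the same two cases.

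Several of our ingredients are borrowed. Adding up the agents' preference weights to obtain a doubly stochastic matrix goes back to Gale~\cite{Gale}, and is combined with equivariant topology in~\cite{AK,JPZ}. Circle actions on spaces of loops are a classical tool for finding periodic orbits~\cite{FR}. The procedure that distributes our rows is that of Biswas and Barman~\cite{BB}.

\section{Preliminaries}

The set of items is $M=[m]$, with $m\ge1$. A valuation is a function $v:2^M\to\R$. It is monotone if $v(S)\le v(S')$ whenever $S\subseteq S'$. An allocation is an ordered partition $(A_1,\dots,A_k)$ of $M$, with empty bundles allowed, and group $i$ receives $A_i$. An agent of group $i$ with valuation $v$ is envy-free up to $c$ items if for each $j$ there is $R\subseteq A_j$ with $|R|\le c$ and $v(A_i)\ge v(A_j\setminus R)$. The allocation is EF$c$ if this holds for all agents.

Formally, $A_i$ is a $c$-favorite of $v$ if there are sets $E_j\subseteq A_j$ such that
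\[
|A_j\setminus E_j|\le c\quad\text{and}\quad v(E_i)\ge v(E_j)\qquad(j\in[k]).
\]
For monotone $v$ this gives $v(A_i)\ge v(E_j)$, which is envy-freeness up to $c$ items.

We write $\T=\R/\Z$, $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$ and $\widehat F(l)=\int_\T F(\theta)e(-l\theta)\,d\theta$. If $F$ is real and $\widehat F(1)=\dots=\widehat F(N)=0$, then every trigonometric polynomial $P$ of degree at most $N$ satisfies
\begin{equation}\label{eq:orth}
\int_\T P(\tau)F(\theta+\tau)\,d\tau=\int_\T P\cdot\int_\T F\qquad(\theta\in\T).
\end{equation}

\section{Proof of the bound for arbitrary valuations}

\maingeneral*

The only topological input is the following form of the Borsuk--Ulam theorem.

\begin{theorem}[Dold~\cite{Dold}]\label{thm:dold}
Suppose a nontrivial finite group acts freely on the spheres $S^a$ and $S^b$. If there is a continuous equivariant map $S^a\to S^b$, then $a\le b$.
\end{theorem}

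We also need two standard facts from Fourier analysis. They are proved in the appendix.

\begin{restatable}{lemma}{nogap}\label{lem:nogap}
Let $N\ge2$, and let $F:\T\to[0,\infty)$ be continuous and not identically zero. If $\widehat F(1)=\dots=\widehat F(N)=0$, then for every $\theta$ there is $\tau$ with $|\tau|\le1/N$ and $F(\theta+\tau)>0$.
\end{restatable}

\begin{restatable}{lemma}{kernel}\label{lem:kernel}
For integers $N\ge4$ and $r\ge1$, there is a trigonometric polynomial $P\ge0$ of degree at most $rN$ with $\int_\T P=1$ and $\int_{2/N\le|\tau|\le1/2}P<4^{1-r}$.
\end{restatable}

Fix the parameters
\[
r=\lceil\log_2k\rceil+1,\qquad L=4trm,\qquad D=4L,\qquad \rho_1=\frac tL,\qquad \rho_2=\frac{2r}L.
\]
Both radii $\rho_1,\rho_2$ are at least $1/L$. Let $\Sph$ be the unit sphere of $\C^{D+1}$. The next lemma attaches a loop of partitions to each point of $\Sph$. The equation $\chi_g(z,\theta)=1$ means that item $g$ lies in the set $A(\theta)$ of the loop $z$.

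\begin{lemma}\label{lem:loops}
There are functions $\chi_g:\Sph\times\T\to\{0,1\}$, for $g\in M$, with the following properties.
\begin{enumerate}
\item[(a)] $\sum_{j=0}^{k-1}\chi_g(z,\theta+j/k)=1$ for all $z$ and $\theta$.
\item[(b)] $\chi_g(e(s)z,\theta)=\chi_g(z,\theta-s)$ for all $s\in\T$.
\item[(c)] The map $z\mapsto\chi_g(z,\cdot)$ is continuous from $\Sph$ to $L^1(\T)$.
\item[(d)] For each $z$, the $m$ functions $\chi_g(z,\cdot)$ are step functions with at most $20L$ jumps in total.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=(z_0,\dots,z_D)$, and write $z_i=|z_i|e(a_i)$ when $z_i\ne0$. Cut $[0,m]$ into consecutive intervals $I_0,\dots,I_D$ of lengths $m|z_0|^2,\dots,m|z_D|^2$. Let $\lambda_{g,i}$ be the length of $I_i\cap[g-1,g]$, and put
\[
w_{g,i}=\frac{\lambda_{g,i}}{\max_{i'}\lambda_{g,i'}}\in[0,1].
\]
The denominator is at least $1/(D+1)$, so $w_{g,i}$ is continuous in $z$. Say that index $i$ is \emph{active} for $g$ at time $\theta$ if $w_{g,i}>0$ and
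\[
\theta-a_i\in\bigl[0,\,w_{g,i}/k\bigr)\pmod{1/k}.
\]
Some index has $w_{g,i}=1$, and that index is always active. Let $i$ be the least index that is active for $g$ at time $\theta$. Set $\chi_g(z,\theta)=1$ if $\theta-a_i\in[0,1/k)\pmod 1$, and $\chi_g(z,\theta)=0$ otherwise.

The least active index is the same at the $k$ times $\theta+j/k$, which gives (a). Multiplying $z$ by $e(s)$ adds $s$ to each $a_i$ and leaves each $w_{g,i}$ unchanged, which gives (b).

For (c), let $z'\to z$. If $w_{g,i}=0$ at $z$, then the set of times at which $i$ is active for $z'$ has measure tending to zero. For every other index, both $a_i$ and $w_{g,i}$ converge, and so do the endpoints of all the arcs used in the definition. Hence $\chi_g(z',\cdot)$ and $\chi_g(z,\cdot)$ differ on a set whose measure tends to zero.

For (d), let $d_g$ be the number of indices with $w_{g,i}>0$. The $D$ cuts and the integers divide $[0,m]$ into at most $m+D$ pieces, so $\sum_gd_g\le m+D\le5L$. The function $\chi_g(z,\cdot)$ can jump only at times congruent modulo $1/k$ to some $a_i$ or $a_i+w_{g,i}/k$ with $w_{g,i}>0$. There are at most $2d_g$ such classes. By (a), exactly one point of each class has left limit $1$ and exactly one has right limit $1$. Each class therefore contains at most two jumps, for a total of at most $4\sum_gd_g\le20L$.
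\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Call $F:\Sph\times\T\to[0,\infty)$ \emph{admissible} if it is continuous and $F(e(s)z,\theta)=F(z,\theta-s)$ for all $s$. We define several admissible functions, usually leaving $z$ out of the notation. First smooth the loop:
\[
x_g(\theta)=L\int_\theta^{\theta+1/L}\chi_g(z,s)\,ds\in[0,1].
\]
By Lemma~\ref{lem:loops}, $x_g$ is admissible and $\sum_jx_g(\theta+j/k)=1$. Here and below, $j$ ranges over $\{0,\dots,k-1\}$.

\medskip\noindent\emph{Preferences.}
For $\rho>0$ and $\sigma\in(1/2,3/4)$, define the \emph{core}
\[
C^\rho_\sigma(\theta)=\Bigl\{g\in M:\ \min_{|\tau|\le\rho}x_g(\theta+\tau)>\sigma\Bigr\}.
\]
Given a valuation $v$, draw $\sigma$ uniformly from $(1/2,3/4)$, and then draw $j$ uniformly from the maximizers of $v(C^\rho_\sigma(\theta+j/k))$. Let $F_v^\rho(\theta)$ be the probability that $j=0$. Then
\begin{equation}\label{eq:sumone}
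\sum_jF_v^\rho(\theta+j/k)=1,\qquad\text{and hence}\qquad\int_\T F_v^\rho=\frac1k.
\end{equation}
Fix $(z,\theta)$. For all but finitely many $\sigma$, the $k$ cores are constant in a neighborhood of $(z,\theta)$. By dominated convergence, $F_v^\rho$ is continuous, and so it is admissible. Put
\[
\Lambda=\sum_{i=1}^kF_{v_i}^{\rho_2},\qquad\text{so that}\qquad\int_\T\Lambda=1.
\]

\noindent\emph{Turnover.}
The jumps of a loop could be concentrated on a few bundles. To prevent this, we measure the turnover near $\theta$ by
\[
H^\rho(\theta)=\sum_{g\in M}\Bigl(\max_{|\tau|\le\rho}x_g(\theta+\tau)\Bigr)\Bigl(1-\min_{|\tau|\le\rho}x_g(\theta+\tau)\Bigr),
\qquad
\overline H^{\rho}(\theta)=\frac1k\sum_jH^\rho(\theta+j/k).
\]
Enlarging the window can only increase each summand, so
\begin{equation}\label{eq:mono}
H^\rho(\theta)\le H^{\rho+\rho'}(\theta+\tau)\qquad\text{whenever }|\tau|\le\rho'.
\end{equation}
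The summand of $g$ is at most $1$, and it vanishes unless $\chi_g$ jumps in $[\theta-\rho,\theta+\rho+1/L]$. For $\rho\ge1/L$, Lemma~\ref{lem:loops}(d) therefore gives
\begin{equation}\label{eq:mean}
\int_\T\overline H^{4\rho}=\int_\T H^{4\rho}\le20L\,(8\rho+1/L)\le180L\rho.
\end{equation}
Finally, let
\[
G^\rho=\max\bigl\{0,\ 1+\overline H^{3\rho}-H^{3\rho}\bigr\}.
\]
This function is admissible. For each $z$ it is not identically zero, because one of the $k$ numbers $H^{3\rho}(\theta+j/k)$ is at most their average.

We now choose the loop.

\begin{claim}\label{cl:zero}
There is $z\in\Sph$ at which the following Fourier coefficients all vanish:
\[
\widehat{F_{u_\ell}^{\rho_1}}(l)\quad(\ell\in[t],\ 1\le l\le L/t),
\qquad
\widehat\Lambda(l),\ \widehat{G^{\rho_1}}(l),\ \widehat{G^{\rho_2}}(l)\quad(1\le l\le L).
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:zero}]
These $4L=D$ coefficients define a continuous map $\Phi:\Sph\to\C^D$. Replacing $z$ by $e(s)z$ multiplies a coefficient of frequency $l$ by $e(-ls)$. Take a prime $p>L$ and let $s$ range over the multiples of $1/p$. This defines actions of $\Z/p\Z$ on $\Sph$ and on the unit sphere of $\C^D$. Both are free, since no frequency is divisible by $p$. If $\Phi$ had no zero, then $\Phi/\|\Phi\|$ would be an equivariant map $S^{2D+1}\to S^{2D-1}$, contrary to Theorem~\ref{thm:dold}.
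\end{proof}

Fix this $z$. By \eqref{eq:mean}, the function $\overline H^{4\rho_1}/(180L\rho_1)+\overline H^{4\rho_2}/(180L\rho_2)$ has mean at most $2$. So there is a time $\theta_0$ with
\begin{equation}\label{eq:time}
\overline H^{4\rho}(\theta_0)\le360L\rho\qquad\text{for both }\rho\in\{\rho_1,\rho_2\}.
\end{equation}
Write $\theta_j=\theta_0+j/k$. The bound \eqref{eq:time} on the average extends to every bundle.

\begin{claim}\label{cl:calm}
For $\rho\in\{\rho_1,\rho_2\}$ and every $j$, we have $H^{2\rho}(\theta_j)\le1+360L\rho$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:calm}]
Lemma~\ref{lem:nogap} with $N=L$ gives $\tau$ such that $|\tau|\le1/L\le\rho$ and $G^\rho(\theta_j+\tau)>0$. Using \eqref{eq:mono} in the first and last steps,
\[
H^{2\rho}(\theta_j)\le H^{3\rho}(\theta_j+\tau)<1+\overline H^{3\rho}(\theta_0+\tau)\le1+\overline H^{4\rho}(\theta_0).
\]
Now apply \eqref{eq:time}.
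\end{proof}

Next we round the fractional allocation $(x_g(\theta_j))_{g,j}$ to a partition $(B_0,\dots,B_{k-1})$. If $x_g(\theta_j)>1/2$, put $g$ in $B_j$; there is at most one such $j$. Let $M_0$ be the set of the other items. By the integrality of bipartite flows, $M_0$ can be distributed so that each $B_j$ receives at most $\lceil\sum_{g\in M_0}x_g(\theta_j)\rceil$ of its items.

\begin{claim}\label{cl:fav}
Let $\rho\in\{\rho_1,\rho_2\}$ and let $v$ be any valuation. If $F_v^\rho(\theta_h+\tau)>0$ for some $|\tau|\le\rho$, then $B_h$ is a $3000L\rho$-favorite of $v$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:fav}]
There is $\sigma\in(1/2,3/4)$ such that the sets $E_j=C_\sigma^\rho(\theta_j+\tau)$ satisfy $v(E_h)\ge v(E_j)$ for all $j$. Every $g\in E_j$ has $x_g(\theta_j)>\sigma>1/2$, so $E_j\subseteq B_j$.

We bound $|B_j\setminus E_j|$ through the summands of $H^{2\rho}(\theta_j)$. Suppose $x_g(\theta_j)>1/2$ and $g\notin E_j$. Then $x_g$ takes a value below $3/4$ within distance $2\rho$ of $\theta_j$, so the summand of $g$ is at least $1/8$. If instead $g\in M_0$, its summand is at least $x_g(\theta_j)(1-x_g(\theta_j))\ge x_g(\theta_j)/2$. These two classes of items are disjoint, so Claim~\ref{cl:calm} and $L\rho\ge1$ give
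\[
|B_j\setminus E_j|\le1+8H^{2\rho}(\theta_j)\le9+2880L\rho\le3000L\rho.\qedhere
\]
\end{proof}

\noindent\emph{Consensus agents.}
Fix $\ell$ and $j$. By \eqref{eq:sumone}, Claim~\ref{cl:zero} and Lemma~\ref{lem:nogap} with $N=L/t$, there is $|\tau|\le\rho_1$ with $F_{u_\ell}^{\rho_1}(\theta_j+\tau)>0$. By Claim~\ref{cl:fav}, $B_j$ is a $3000t$-favorite of $u_\ell$.

\medskip\noindent\emph{Private agents.}
Let $P$ be given by Lemma~\ref{lem:kernel} with $N=L/r$. It has degree at most $L$, and its mass outside $[-\rho_2,\rho_2]$ is less than $4^{1-r}\le1/k$. Define a $k\times k$ matrix by
\[
X_{ij}=\int_\T P(\tau)\,F_{v_i}^{\rho_2}(\theta_j+\tau)\,d\tau\ge0.
\]
Its rows sum to $1$ by \eqref{eq:sumone}. Its columns sum to $1$ by \eqref{eq:orth} applied to $\Lambda$.

Join $i$ to $j$ if $F_{v_i}^{\rho_2}(\theta_j+\tau)>0$ for some $|\tau|\le\rho_2$. By \eqref{eq:sumone} and the tail bound on $P$, the entries of row $i$ at the non-neighbors of $i$ sum to less than $1/k$. Hence every nonempty $Y\subseteq[k]$, with neighborhood $\Gamma(Y)$, satisfies
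\[
|\Gamma(Y)|\ \ge\ \sum_{i\in Y}\sum_{j\in\Gamma(Y)}X_{ij}\ >\ |Y|\Bigl(1-\frac1k\Bigr)\ \ge\ |Y|-1.
\]
As both ends are integers, $|\Gamma(Y)|\ge|Y|$. Hall's theorem gives a perfect matching $i\mapsto j(i)$. Set $A_i=B_{j(i)}$. By Claim~\ref{cl:fav}, $A_i$ is a $6000r$-favorite of $v_i$. This proves the theorem.
\end{proof}

\section{Proof of the bound for additive valuations}

\mainadditive*

Call an additive valuation \emph{normalized} if all item values lie in $[0,1]$. Following~\cite{D}, an allocation has \emph{private-envy discrepancy} at most $T$ if
\[
|u_\ell(A_i)-u_\ell(A_j)|\le T\quad\text{and}\quad v_i(A_j)-v_i(A_i)\le T\qquad(i,j\in[k],\ \ell\in[t]).
\]
The following reduction is Lemma~2 of~\cite{D}, which builds on~\cite{MS}. It is stated there as an existence result, so we recall the construction in the appendix to show that it is efficient.

\begin{restatable}{lemma}{reduction}\label{lem:reduction}
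Let $T\ge1$ be an integer. Suppose an algorithm finds an allocation of private-envy discrepancy at most $T$ in every normalized instance with $k$ private and $2t$ consensus valuations. Then one call to it, and polynomial additional work, give an EF$(4T)$ allocation for any $k$ private and $t$ consensus valuations that are non-negative and additive.
\end{restatable}

We use two further known results. The first is the estimate behind the improved sunflower lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}, as sharpened by Rao~\cite{Rao} and stated in~\cite{BCW}.

\begin{theorem}[\cite{Rao,BCW}]\label{thm:spread}
There is a constant $B\ge1$ with the following property. Let $K\ge2$, let $0<\delta,\varepsilon\le1/2$, and let $R\ge B\delta^{-1}\log(K/\varepsilon)$. Let $\mathcal F$ be a family of at least $R^K$ distinct $K$-element sets, such that each nonempty set $S$ is contained in at most $R^{K-|S|}$ of them. If each element is kept independently with probability $\delta$, then with probability greater than $1-\varepsilon$ all elements of some member of $\mathcal F$ are kept.
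\end{theorem}

\begin{theorem}[\cite{DS}; algorithmic form in~\cite{MS}]\label{thm:multicolor}
Given $d$ normalized additive valuations on a set $M'$ and an integer $h\ge1$, one can compute in polynomial time a partition of $M'$ into $h$ parts such that $|w(P)-w(M')/h|=O(\sqrt d)$ for each part $P$ and each of the valuations $w$.
\end{theorem}

The usual deduction of sunflowers from Theorem~\ref{thm:spread} is algorithmic.

\begin{lemma}\label{lem:sunflower}
Let $K\ge2$ and $R=\lceil2Bk\log(2K)\rceil$. Given a family $\mathcal F$ of at least $R^K$ distinct $K$-subsets of $M$, one can find pairwise disjoint sets $S,P_1,\dots,P_k$ such that each $P_i$ is nonempty and $S\cup P_i\in\mathcal F$. The expected time is polynomial in $2^K$, $|\mathcal F|$, $m$ and $k$.
\end{lemma}

\begin{proof}
Choose an inclusion-maximal set $S$ with $|S|<K$ that lies in at least $R^{K-|S|}$ members of $\mathcal F$; the empty set is a candidate. Let $\mathcal G$ consist of these members with $S$ deleted, and put $K'=K-|S|$. If $K'=1$, then $\mathcal G$ contains at least $R\ge k$ distinct singletons, and we are done.

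Otherwise, by maximality, $\mathcal G$ satisfies the hypotheses of Theorem~\ref{thm:spread} with $K'$, $\delta=1/(2k)$ and $\varepsilon=1/2$. Color the items uniformly and independently with $2k$ colors. The expected number of color classes that contain a member of $\mathcal G$ exceeds $k$. This number is at most $2k$, so it is at least $k$ with probability greater than $1/(k+1)$. Repeat until this happens, and take one member from each of $k$ such classes.
\end{proof}

A \emph{row} is a list of $k$ disjoint sets of items, called \emph{packets}. Its \emph{width} is the maximum of $|u_\ell(P)-u_\ell(P')|$ over $\ell\in[t]$ and packets $P,P'$ of the row. The main step is the following packing, which does not involve the private valuations.

\begin{lemma}\label{lem:rows}
Let $u_1,\dots,u_t$ be normalized. Then $M$ can be partitioned into rows such that every packet has $O(t)$ items and the widths of all rows sum to $O(t^{3/4}\log(2t))$. The rows can be found in expected time $m^{O(t)}$ times a polynomial in the input size.
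\end{lemma}

\begin{proof}
Let $K=8t$ and let $R$ be as in Lemma~\ref{lem:sunflower}. When $N$ items remain, put $q=N/(KR)$. As long as $q\ge t^{1/4}$, we extract a row as follows.

Map each $K$-set $Z$ of remaining items to $(u_1(Z),\dots,u_t(Z))\in[0,K]^t$. Divide this cube into $\lfloor q^8\rfloor^t\le q^K$ equal cells, each of side at most $2K/q^8$. Since
\[
\binom NK\ge(N/K)^K=q^KR^K,
\]
some cell receives at least $R^K$ sets. Apply Lemma~\ref{lem:sunflower} to them. By additivity,
\[
|u_\ell(P_i)-u_\ell(P_j)|=|u_\ell(S\cup P_i)-u_\ell(S\cup P_j)|\le2K/q^8.
\]
So $(P_1,\dots,P_k)$ is a row of width at most $2K/q^8$, with at most $K$ items per packet. Remove its items. The items of $S$ remain available.

Each step removes at least $k$ items, and so lowers $q$ by at least $\eta=k/(KR)$, where $1/\eta=O(t\log(2t))$. The widths of the extracted rows therefore sum to at most
\[
\sum_{i\ge0}\frac{2K}{(t^{1/4}+i\eta)^8}\le2K\Bigl(t^{-2}+\frac{t^{-7/4}}{7\eta}\Bigr)=O\bigl(t^{1/4}\log(2t)\bigr).
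\]

When the process stops, $N<KRt^{1/4}$. If $N>0$, let $s=\lceil N/(kt)\rceil=O(t^{1/4}\log(2t))$. Apply Theorem~\ref{thm:multicolor} to the remaining items with $h=sk$, using $u_1,\dots,u_t$ and the cardinality valuation. Each part has at most $t+O(\sqrt t)$ items. Arrange the parts arbitrarily into $s$ rows. Each has width $O(\sqrt t)$, so together they contribute $O(t^{3/4}\log(2t))$.

There are at most $m$ extraction steps, and each examines at most $m^{8t}$ sets. This gives the running time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
By Lemma~\ref{lem:reduction}, it suffices to achieve private-envy discrepancy $O(t)$ in normalized instances. Take the rows of Lemma~\ref{lem:rows}, and let $\beta=O(t)$ bound the size of a packet. We distribute the rows one at a time as in~\cite{BB}, starting from empty bundles and maintaining
\begin{equation}\label{eq:inv}
v_i(A_j)-v_i(A_i)\le\beta\qquad(i,j\in[k]).
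\end{equation}

Before each row, rotate the bundles along cycles of strict envy among the private agents until there are none~\cite{LMMS}. A rotation keeps the collection of bundles and lowers nobody's utility, so it preserves \eqref{eq:inv}. It also reduces the number of envy relations, so at most $k^2$ rotations occur. Now order the agents so that $i$ precedes $j$ whenever $i$ envies $j$. In this order, each agent adds her best remaining packet of the row to her bundle.

If $i$ envied $j$, then $i$ chose before $j$, so $v_i(A_j)-v_i(A_i)$ has not increased. If $i$ did not envy $j$, this difference is now at most her value for one packet, which is at most $\beta$. Thus \eqref{eq:inv} is preserved.

At the end, each bundle contains exactly one packet of each row. Hence $|u_\ell(A_i)-u_\ell(A_j)|$ is at most the sum of the widths, which is $O(t)$. Together with \eqref{eq:inv}, this proves the theorem.
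\end{proof}

\appendix
\section{Missing proofs}

\nogap*

\begin{proof}
Let $q_l=\sin(\pi l/(N+1))$ and $Q(\tau)=\sum_{l=1}^Nq_le(l\tau)$. We have $q_0=q_{N+1}=0$ and $q_{l-1}+q_{l+1}=2q_l\cos\frac{\pi}{N+1}$. Hence
\[
\int_\T|Q(\tau)|^2\cos(2\pi\tau)\,d\tau=\sum_{l=1}^{N-1}q_lq_{l+1}=\cos\frac{\pi}{N+1}\int_\T|Q|^2 .
\]
So $P(\tau)=|Q(\tau)|^2\bigl(\cos(2\pi\tau)-\cos(2\pi/N)\bigr)$ has positive integral. It has degree at most $N$, and $P(\tau)\le0$ for $1/N\le|\tau|\le1/2$. By \eqref{eq:orth}, $\int_\T P(\tau)F(\theta+\tau)\,d\tau>0$. This is impossible if $F(\theta+\tau)=0$ for all $|\tau|\le1/N$.
\end{proof}

\kernel*

\begin{proof}
We use a Jackson kernel. The function
\[
J(\tau)=\Bigl(\frac{\sin(\pi N\tau)}{N\sin(\pi\tau)}\Bigr)^{2r}
\]
is a non-negative trigonometric polynomial of degree $r(N-1)$. It is at least $(2/\pi)^{2r}$ for $|\tau|\le1/(2N)$, so $\int_\T J\ge(2/\pi)^{2r}/N$. It is at most $(2N|\tau|)^{-2r}$ for $0<|\tau|\le1/2$, so its integral over $2/N\le|\tau|\le1/2$ is at most $4^{1-2r}/N$. The ratio of these two bounds is $4(\pi/8)^{2r}<4^{1-r}$. Take $P=J/\int_\T J$.
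\end{proof}

\reduction*

\begin{proof}
The construction is that of~\cite{D}. The private agents first pick items in $T$ rounds of round robin. If the items run out, every bundle has at most $T$ items and we are done. Otherwise, let $W_i$ be the set of picks of agent $i$, let $p_i$ be her value for her last pick, and let $M'$ be the set of unpicked items. Let $S_\ell$ consist of the $\min\{|M'|,2Tk\}$ items of $M'$ that are best for $u_\ell$, and let $q_\ell$ be the least $u_\ell$-value among them.

Call the algorithm on $M'$ with private valuations $v_i/p_i$ and consensus valuations
\[
Z\mapsto|Z\cap S_\ell|\qquad\text{and}\qquad Z\mapsto u_\ell(Z\setminus S_\ell)/q_\ell .
\]
When a denominator is zero so is the numerator, and we use the zero valuation. All these valuations are normalized. Let $(Z_1,\dots,Z_k)$ be the output, and set $A_i=W_i\cup Z_i$.

For a private agent, $v_i(A_i)\ge Tp_i+v_i(Z_i)\ge v_i(Z_j)$, so it suffices to delete the $T$ items of $W_j$.

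For a consensus agent $u_\ell$, the numbers $|Z_j\cap S_\ell|$ differ by at most $T$ and have average at most $2T$. Deleting $W_j$ and $Z_j\cap S_\ell$ from $A_j$ thus removes at most $4T$ items and leaves $Z_j\setminus S_\ell$. This set is empty if $S_\ell=M'$. Otherwise the average is exactly $2T$, so $|Z_i\cap S_\ell|\ge T$ and
\[
u_\ell(A_i)\ge Tq_\ell+u_\ell(Z_i\setminus S_\ell)\ge u_\ell(Z_j\setminus S_\ell).\qedhere
\]
\end{proof}

\end{document}
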